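\documentclass[preprint,nofootinbib,aps,tightenlines,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dN}{\Delta N_{\rm eff}}
\newcommand{\Ta}{T_{\rm ann}}
\newcommand{\Vb}{V_{\rm bias}}
\newcommand{\Tb}{\bar T}

\begin{document}
\title{Neutrino constraints on the domain wall interpretation of pulsar timing array data in the doublet left-right symmetric model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational wave background reported by pulsar timing arrays (PTAs) can be fitted by the parity domain walls of the doublet left-right symmetric model. We show that these walls also produce dark radiation. In domains where parity is broken the opposite way, right-handed neutrinos have ordinary weak interactions. They stay in equilibrium until the walls annihilate, however heavy $W_R$ is in our vacuum. We derive a lower bound on the resulting $\dN$ that does not depend on the shape of the network and includes the entropy it releases. In the minimal model, where neutrinos are Dirac particles, the published best fit gives $\dN\gtrsim0.33$, against a current limit of $0.107$. The lower limit on the annihilation temperature rises from $2.7$\,MeV to $1$\,GeV, which excludes the region favored by the PTA data. If all primordial right-handed neutrinos are diluted away, we still find $\dN\gtrsim0.27$ at the best fit and a limit of $0.3$\,GeV. We also treat two extensions of the neutrino sector. Heavy Majorana masses turn the walls into neutrino mirrors, whose friction cannot be neglected. Singlet fermions can make the walls transparent and avoid both effects.
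\end{abstract}

\maketitle

\section{Introduction}

Pulsar timing arrays (PTAs) have found evidence for a stochastic background of nanohertz gravitational waves (GWs)~\cite{NG15,EPTA,PPTA}. An annihilating network of domain walls (DWs) is one of the cosmological sources that fit it well~\cite{Ferreira,NGnew,Ellis}. For walls that decay into standard model (SM) particles, the NANOGrav 15-year data (NG15) select an annihilation temperature $\Ta\in[110,275]$\,MeV and an energy fraction $\alpha_*\in[0.080,0.19]$ at $68\%$ credibility~\cite{NGnew}. Recent simulations have refined the spectrum emitted during the collapse~\cite{Notari,Barbini}.

Left-right symmetric models~\cite{SM75,S79} break parity spontaneously, and their walls have been proposed as such a source~\cite{Borah,Barman}. For the doublet left-right symmetric model (DLRSM), Ringe~\cite{Ringe} computed the wall tension and fitted the model to NG15. The parity-breaking scale and the bias between the vacua were found to be
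\beq\label{eq:bestfit}
v_0=4.36\times10^5\,{\rm GeV},\qquad \Vb=3.31\times10^{-4}\,{\rm GeV}^4 .
\eeq
That analysis required $\Ta\gtrsim2.7$\,MeV from Big Bang nucleosynthesis (BBN), and $\alpha_*<0.3$. It counted only GWs as dark radiation and, like ref.~\cite{Borah}, neglected friction.

Two other sources of dark radiation are known. Walls may decay into a dark sector~\cite{Ferreira,NGnew}, which the DLRSM does not have. Light right-handed neutrinos that were once thermal give $\dN\geq0.14$~\cite{SOS,AH}, as recently discussed for left-right models in ref.~\cite{CF}. This relic is in tension with the latest limit, $\dN<0.107$~\cite{GH}. However, it is diluted by any later release of entropy, and the heat from the walls themselves can bring it below the limit.

In this paper, we show that the walls regenerate right-handed neutrinos. Until the network collapses, half of space is in the parity image of our vacuum, where $\nu_R$ has weak interactions of SM strength. These neutrinos decouple only when their domain disappears, which for the PTA fit happens during the QCD crossover. We turn this observation into a lower bound on $\dN$ that excludes eq.~\eqref{eq:bestfit} in the minimal model, whatever the primordial abundance of $\nu_R$.

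The closest earlier idea is due to Lew and Riotto~\cite{LR}. They noted that $\nu_R$ passing from the false to the true vacuum becomes heavy and falls out of equilibrium, and they used this for baryogenesis. Neutrino scattering on walls was studied in refs.~\cite{Cline,Campanelli}, and friction on axionic walls at PTA scales in ref.~\cite{Blasi}. To our knowledge, the dark radiation from the false-vacuum domains and its effect on the PTA fit have not been considered.

Sec.~\ref{sec:model} describes the model and its two vacua. In Sec.~\ref{sec:wall}, we determine what happens to a neutrino that strikes a wall. The bound on $\dN$ is derived in Sec.~\ref{sec:DR}. In Sec.~\ref{sec:results}, we apply it to the PTA fits and examine how it can be avoided. Sec.~\ref{sec:discussion} discusses the results and their limitations.

\section{The model}\label{sec:model}

The DLRSM has the gauge group $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, a scalar bidoublet $\Phi$, and two scalar doublets $\chi_{L,R}$. Parity, $\mathcal P$, exchanges left and right fields and sends $\Phi$ to $\Phi^\dagger$. With $\langle\chi^0_{L,R}\rangle=v_{L,R}/\sqrt2$, the potential used to construct the walls is~\cite{Ringe}
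\beq\label{eq:V}
V_\chi=-\frac{\mu_3^2}{2}(v_L^2+v_R^2)+\frac{\rho_1}{4}(v_L^4+v_R^4)+\frac{\rho_2}{4}v_L^2v_R^2 .
\eeq
For $\rho_2>2\rho_1>0$ there are two vacua up to gauge transformations. Ours is the $R$ vacuum, $(v_L,v_R)=(0,v_0)$, where $v_0^2=\mu_3^2/\rho_1$. Its parity image is the $L$ vacuum, $(v_0,0)$. Electroweak symmetry breaking shifts both slightly and preserves their relation under $\mathcal P$. The low-energy physics is therefore as follows.
\begin{itemize}
\item \textbf{$R$ domains}: $W_L$ has a mass of $80$\,GeV and $W_R$ is heavy. Here $\nu_L$ is active and $\nu_R$ is sterile.
\item \textbf{$L$ domains}: $W_R$ has a mass of $80$\,GeV and $W_L$ is heavy. Here $\nu_R$ is active, with the same Fermi constant, and $\nu_L$ is sterile.
\end{itemize}
The bias does not change this, since $\Vb/v_0^4\sim10^{-26}$.

The only renormalizable lepton Yukawa terms are $\bar l_L(Y\Phi+\tilde Y\tilde\Phi)l_R+{\rm h.c.}$, where $\tilde\Phi=\sigma_2\Phi^*\sigma_2$. They conserve lepton number. The neutrinos are thus Dirac particles, with a mass matrix $m_D$ that must be tuned below an eV. We call this the minimal DLRSM. It has the field content listed in ref.~\cite{Ringe}.

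A scaling network of tension $\sigma$ has energy density $\rho_{\rm DW}=\mathcal A\sigma H$, where $\mathcal A\simeq0.8$ and $H$ is the Hubble rate. It annihilates when $\rho_{\rm DW}=\Vb$, and $\alpha_*$ is the value of $\alpha=\rho_{\rm DW}/\rho_{\rm rad}$ at that time. Writing $\sigma_{15}=\sigma/(10^{15}\,{\rm GeV}^3)$, the expressions used in ref.~\cite{Ringe} are\footnote{At the temperatures of interest, this expression for $\alpha_*$ exceeds $\Vb/\rho_{\rm rad}$. Our bound weakens as $\alpha_*$ grows, so using it is conservative.}
\beq\label{eq:map}
\Ta=\frac{5\,{\rm MeV}}{\sqrt{\mathcal A\,\sigma_{15}}}\left(\frac{10.75}{g_*}\right)^{\frac14}\frac{\Vb^{1/2}}{(10\,{\rm MeV})^2},\qquad
\alpha_*=\mathcal A\,\sigma_{15}\sqrt{\frac{g_*}{10.75}}\left(\frac{10\,{\rm MeV}}{\Ta}\right)^2 .
\eeq
We denote the SM energy and entropy degrees of freedom by $g_*$ and $g_{*s}$.

\section{Neutrinos at the domain walls}\label{sec:wall}

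Consider a wall at rest, normal to the $z$ axis, with the $R$ vacuum at $z<0$. We collect the neutral leptons into left-handed Weyl fields $\psi_i$ with a symmetric mass matrix $M(z)$. The wall is invariant under boosts along its plane, so it is enough to treat normal incidence. Angular momentum about $z$ is then conserved. Let $A_i$ be the amplitude of the particle $\psi_i$ moving to the right, and $B_i$ that of its antiparticle moving to the left. At energy $E$, the Weyl equation reads
\beq\label{eq:weyl}
A'=i(EA-M^\dagger B),\qquad B'=-i(EB-MA).
\eeq
It conserves the flux $j=A^\dagger A-B^\dagger B$, so the reflection and transmission probabilities satisfy $\mathcal R+\mathcal T=1$. Incident antiparticles are treated in the same way.

Suppose that there are charges $q_i$, continuous or discrete, such that $M_{ij}(z)=0$ unless $q_i+q_j=0$. Then eq.~\eqref{eq:weyl} couples $A_i$ only to those $B_j$ with $q_j=-q_i$. For any wall profile,
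\beq\label{eq:rule}
\begin{aligned}
&\text{transmission, } \psi_i\to\psi_j, &&\text{requires } q_j=q_i,\\
&\text{reflection, } \psi_i\to\bar\psi_j, &&\text{requires } q_j=-q_i .
\end{aligned}
\eeq
This rule fixes the outcome in three standard neutrino sectors.

\medskip\noindent\textbf{Case I: Dirac neutrinos}

In the minimal model $\psi=(\nu_L,\nu_R^c)$ and $q=(1,-1)$. An active $\nu_L$ arriving from the $R$ side is either transmitted as $\nu_L$ into the $L$ domain, or reflected as $\nu_R$ into the $R$ domain. Both final states are sterile. Likewise, every sterile neutrino that strikes the wall becomes active.

Reflection is rare. In Appendix~\ref{app} we show that
\beq\label{eq:Rbound}
\mathcal R\leq\tanh^2\lambda,\qquad \lambda=\int dz\,\|m_D(z)\| ,
\eeq
where the sub-eV mass outside the wall is neglected. Lepton Yukawa couplings of order $10^{-2}$, with an electroweak-scale change of $\Phi$ over an inverse Higgs mass, give $\mathcal R\lesssim10^{-3}$. We therefore let each chirality pass freely through the walls.

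\medskip\noindent\textbf{Case II: Heavy Majorana neutrinos}

Suppose that the sterile species has Majorana masses much larger than $T$, as in the triplet model, and that $m_D$ is negligible throughout the wall. Then $\nu_L\to-\nu_L$ is a symmetry of $M(z)$. The $L$ domain has no light state that is odd under it, so $\mathcal R=1$. The wall returns every neutrino as an antineutrino. This is the reflection used for leptogenesis in ref.~\cite{Cline}.

\medskip\noindent\textbf{Case III: Singlet fermions}

Add three singlets $S$ with the parity-symmetric mass terms $S(y\,v_L\nu_L+y^*v_R\nu_R^c)/\sqrt2$, as in the linear seesaw~\cite{WW,ALSV}. In each domain the sterile species pairs up with $S$. We take the resulting masses to be much larger than $T$, and again neglect $m_D$. The charges of $(\nu_L,\nu_R^c,S)$ are then $(1,1,-1)$. All light fields have $q=1$, so eq.~\eqref{eq:rule} forbids reflection. An active neutrino emerges as an active neutrino of the other domain, with $\mathcal T=1$.

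A Majorana mass $\mu$ for $S$, as in the inverse seesaw~\cite{MV}, breaks this symmetry. For one generation and a thin wall, Appendix~\ref{app} gives
\beq\label{eq:Tmu}
\mathcal T=\left(1+\frac{\mu^2}{2m^2}\right)^{-2},\qquad m=\frac{yv_0}{\sqrt2} .
\eeq
The wall remains transparent for $\mu\ll m$.

\section{Dark radiation from domain walls}\label{sec:DR}

We now compute the abundance of $\nu_R$ in Case I. Let $\phi(t)$ be the fraction of space in $L$ domains. By parity, $\phi=1/2$ until the bias takes effect, and it then decreases to zero. We make three assumptions.
\begin{enumerate}
\item The plasma has a uniform temperature $T(t)$, as in the GW templates used for the PTA fits.
\item The domains are much larger than the mean free path $1/\Gamma$ of an active neutrino. They are of Hubble size, and $\Gamma/H\sim(T/2\,{\rm MeV})^3\gtrsim10^5$ for $T\gtrsim100$\,MeV.
\item The sterile neutrinos that strike the walls are, on average, no hotter than the plasma. We justify this below.
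\end{enumerate}

Let $a$ be the scale factor and $\Tb=aT$. For $i=L,R$, we write the volume-averaged energy density of the three $\nu_i$ and their antiparticles as
\beq
\langle\rho_i\rangle=\frac{7\pi^2}{40}\,\frac{u_i}{a^4},
\eeq
so that $u_i=\Tb^4$ in full equilibrium. At a time $t_f$ after annihilation, when $T$ is a few MeV and $g_{*s}=10.75$,
\beq\label{eq:dNdef}
\dN=3\,u_R(t_f)/\Tb_f^4 .
\eeq
We need a lower bound on $u_R$ and an upper bound on $\Tb_f$.

Along a trajectory of comoving momentum $k$, the Boltzmann equation in relaxation form is
\beq\label{eq:boltz}
\frac{df_i}{dt}=\theta_i\,\Gamma\,(f_{\rm eq}-f_i),\qquad f_{\rm eq}=\frac{1}{e^{k/\Tb}+1},
\eeq
where $\theta_i=1$ in the domains where $\nu_i$ is active and $\theta_i=0$ elsewhere. For a neutrino that entered such a domain at $t_e$, the solution gives
\beq\label{eq:split}
\Gamma(f_{\rm eq}-f_i)=\dot f_{\rm eq}+\Gamma e^{-\tau}\,(f_{\rm eq}-f_i)\big|_{t_e},\qquad \tau=\int_{t_e}^t\Gamma\,dt' ,
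\eeq
up to terms whose volume average is of relative order $H/\Gamma$. The first term keeps the active species at the plasma temperature. The second is confined to a thin layer at the wall, where the arriving neutrinos thermalize. Multiplying by $k$, integrating over momenta and averaging over space, we obtain
\beq\label{eq:balance}
\dot u_R=\phi\,\frac{d\Tb^4}{dt}+J_R,\qquad \dot u_L=(1-\phi)\,\frac{d\Tb^4}{dt}+J_L ,
\eeq
where $J_i$ is the contribution of the layers.

The third assumption is the statement $J_{L,R}\geq0$. If the back-reaction of the sterile neutrinos on the plasma is ignored, $\Tb$ cannot decrease, because $g_{*s}$ falls and the walls add heat. Eq.~\eqref{eq:boltz} then preserves $f_i\leq f_{\rm eq}$, and $J_i\geq0$ follows. It also follows with back-reaction if the sterile population is described by one temperature, because the cooling of the plasma stops when the two temperatures meet. We use only the sign of $J_i$. The area and velocity of the walls, and the details of the collision term, therefore drop out.

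Next we bound $\Tb_f$, keeping the back-reaction. At each point one chirality belongs to the SM plasma or its parity image, with entropy density $s=(2\pi^2/45)g_{*s}T^3$. The other is sterile, and its average energy is given by $u_s=u_L+u_R-\Tb^4$. Eq.~\eqref{eq:balance} implies $\dot u_s=J_L+J_R\geq0$. If the network heats the plasma at a rate $Q\geq0$ per unit volume, energy conservation gives
\beq\label{eq:entropy}
\frac{d\ln(a^3s)}{dt}=\frac{1}{Ts}\left(Q-\frac{7\pi^2}{40}\frac{\dot u_s}{a^4}\right)\leq\frac{Q}{Ts}.
\eeq
Integrating from $t$ to $t_f$ yields $10.75\,\Tb_f^3\leq D\,g_{*s}\Tb^3$, or
\beq\label{eq:N}
3\,\frac{\Tb^4(t)}{\Tb_f^4}\geq\mathcal N(t)\equiv3\left[\frac{10.75}{D(t)\,g_{*s}(T(t))}\right]^{\frac43},\qquad D(t)=\exp\int_t^{t_f}\frac{Q\,dt'}{Ts}.
\eeq
The function $\mathcal N$ never decreases, even while the walls reheat the plasma. To see this, let $n=d\ln g_{*s}/d\ln T\geq0$. Eq.~\eqref{eq:entropy} gives $(3+n)\dot T/T\leq Q/(Ts)$, and hence $d\ln(Dg_{*s})/dt=n\dot T/T-Q/(Ts)\leq0$.

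Choose an initial time $t_0$ at which $\phi=1/2$. Let $\xi\geq0$ be the energy density of $\nu_R$ in the $R$ domains at that time, in units of its thermal value. Then $u_R(t_0)=(1+\xi)\Tb_0^4/2$. Dropping $J_R$ in eq.~\eqref{eq:balance} and integrating by parts,
\beq
u_R(t_f)\geq\frac{\xi}{2}\,\Tb_0^4+\int_{t_0}^{t_f}dt\,(-\dot\phi)\,\Tb^4 .
\eeq
Together with eqs.~\eqref{eq:dNdef} and \eqref{eq:N}, this gives our main result,
\beq\label{eq:main}
\boxed{\;\dN\;\geq\;\frac{\xi}{2}\,\mathcal N(t_0)+\int_{t_0}^{t_f}dt\,(-\dot\phi)\,\mathcal N(t)\;}
\eeq
Each element of false vacuum contributes at least as much as a thermal relic that decouples when the element is converted. The second term involves neither the heavy gauge boson mass nor the primordial abundance. Any $\nu_R$ emitted directly in the decay of the walls only adds to $\dN$.

In the standard thermal history, both chiralities are in equilibrium at $T\sim v_0$. We then take $t_0$ to be the time at which the sterile species decouples, so that $\xi=1$ and $g_{*s}(t_0)\leq106.75$. Alternatively, we can take $t_0$ just before annihilation and set $\xi=0$. This gives a bound that holds after any earlier dilution.

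The PTA fits treat the annihilation as sudden, so we evaluate eq.~\eqref{eq:main} with $\phi$ dropping from $1/2$ to $0$ at $\Ta$. Since $\mathcal N$ does not decrease, the integral is at least half the value of $\mathcal N$ just before the drop. The energy released is $\Delta\rho=\rho_{\rm DW}+\Vb/2=\frac32\alpha_*\rho_{\rm rad}$, and it adds an entropy of at most $\Delta\rho/\Ta$. The SM equation of state has $g_*/g_{*s}<1.1$~\cite{Borsanyi}, so that $\rho_{\rm rad}/(Ts)=3g_*/(4g_{*s})<0.825$. Hence
\beq
D(t_{\rm ann})\leq1+\tfrac54\alpha_* .
\eeq

The primordial term is also diluted by heat released during scaling. A gas of walls redshifts at least as fast as $1/a$, while $\rho_{\rm DW}\propto H$. Using $-\dot H\leq2H^2$ and $\alpha\propto1/H$, we find
\beq
Q\leq\rho_{\rm DW}\left(-\frac{\dot H}{H}-H\right)\leq\frac12\rho_{\rm rad}\,\dot\alpha .
\eeq
This epoch multiplies $D^{4/3}$ by at most $e^{0.55\alpha_*}$. With $\frac32(10.75/106.75)^{4/3}=0.070$, eq.~\eqref{eq:main} becomes
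\beq\label{eq:sudden}
\dN\geq\left(1+\tfrac54\alpha_*\right)^{-\frac43}\left[\frac32\left(\frac{10.75}{g_{*s}(\Ta)}\right)^{\frac43}+0.070\,\xi\,e^{-0.55\alpha_*}\right].
\eeq
The right-hand side decreases with both $\Ta$ and $\alpha_*$, which are the two quantities measured by the PTA fit.

\section{Results}\label{sec:results}

\subsection{Constraints on the PTA region}

Combining primordial abundances with the cosmic microwave background and baryon acoustic oscillations, Goldstein and Hill~\cite{GH} find
\beq\label{eq:limit}
N_{\rm eff}=2.990\pm0.070,\qquad \dN<0.107\quad(95\%\ {\rm C.L.}),
\eeq
where the SM value is $N_{\rm eff}=3.044$. For the plasma we interpolate the results of ref.~\cite{Borsanyi}. At $T=141$, $158$, $251$, $316$ and $1000$\,MeV they give $g_*\simeq24,\,30,\,48,\,53,\,73$ and $g_{*s}\simeq23,\,28,\,45,\,51,\,72$.

To evaluate the bound at eq.~\eqref{eq:bestfit}, it is enough to bracket the tension. It increases with $\rho_2$, because the energy of every configuration does. At $\rho_2=6\rho_1$ the fields $v_L\pm v_R$ decouple, and the wall is known exactly~\cite{Malomed}:
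\beq
v_{L,R}=\frac{v_0}{2}\left[1\pm\tanh\frac{\mu_3z}{\sqrt2}\right],\qquad \sigma=\sigma_{\min}\equiv\frac{\sqrt{2\rho_1}}{3}\,v_0^3 .
\eeq
A trial configuration of two half kinks that do not overlap has tension $2\sigma_{\min}$ for every $\rho_2$. Thus $\sigma_{\min}\leq\sigma\leq2\sigma_{\min}$ for $\rho_2\geq6\rho_1$. The best-fit couplings of ref.~\cite{Ringe}, $\rho_1=0.17$ and $\rho_2=6.55$, give $16\lesssim\sigma_{15}\lesssim32$. Eq.~\eqref{eq:map} then gives the first two rows of Table~\ref{tab}. The bound increases with $\sigma$ between them.

\begin{table}[tbp]
\centering
\def\arraystretch{1.3}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{lcccccc}
\hline
 & & & & \multicolumn{3}{c}{Lower bound on $\dN$}\\
 & $\Ta$/MeV & $g_{*s}$ & $\alpha_*$ & Primordial only & $\xi=0$ & $\xi=1$\\
\hline
Best fit, $\sigma=\sigma_{\min}$ & $185$ & $36$ & $0.07$ & $0.12$ & $0.27$ & $0.33$\\
Best fit, $\sigma=2\sigma_{\min}$ & $145$ & $24$ & $0.19$ & $0.09$ & $0.39$ & $0.43$\\
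NG15, $68\%$ intervals & $\leq275$ & $48$ & $\leq0.19$ & $0.09$ & $0.15$ & $0.20$\\
Below $316$\,MeV & $\leq316$ & $51$ & $\leq0.3$ & $0.08$ & $0.12$ & $0.16$\\
Below $1$\,GeV & $\leq1000$ & $73$ & $\leq0.3$ & $0.08$ & $0.08$ & $0.115$\\
\hline
\end{tabular}
\caption{\label{tab} Values of eq.~\eqref{eq:sudden}, to be compared with $\dN<0.107$. The last three rows are evaluated at the weakest corner of each range. The column ``Primordial only'' is the known floor of $0.14$ after the same dilution by the walls.}
\end{table}

At the best fit we obtain $\dN\gtrsim0.33$, about $5.5$ standard deviations above the measurement in eq.~\eqref{eq:limit}. With no primordial population we obtain $\dN\gtrsim0.27$, about $4.6$ standard deviations above it. The known floor alone gives a tension of $2.5$ standard deviations there. It excludes nothing for $\alpha_*\gtrsim0.13$, or after an earlier dilution.

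The last two rows give, for all $\alpha_*<0.3$,
\beq\label{eq:Tlimit}
\Ta\gtrsim1\,{\rm GeV}\quad(\xi=1),\qquad \Ta\gtrsim0.3\,{\rm GeV}\quad(\xi=0).
\eeq
Through eq.~\eqref{eq:map}, these become
\beq
\Vb\gtrsim8\times10^{-4}\,\sigma_{15}\,{\rm GeV}^4\quad(\xi=1),\qquad \Vb\gtrsim7\times10^{-5}\,\sigma_{15}\,{\rm GeV}^4\quad(\xi=0).
\eeq
The BBN condition used previously corresponds to $\Vb\gtrsim2\times10^{-9}\,\sigma_{15}\,{\rm GeV}^4$, so the limit improves by more than five and four orders of magnitude, respectively.

The NG15 $95\%$ interval for $\Ta$ is $[76,505]$\,MeV, or $[67,843]$\,MeV when supermassive black hole binaries are included~\cite{NGnew}. The first limit in eq.~\eqref{eq:Tlimit} excludes both. The second excludes the corresponding $68\%$ intervals, $[110,275]$\,MeV and $[108,309]$\,MeV. Ref.~\cite{Ellis} normalizes the peak frequency differently and finds $\Ta=0.85$\,GeV and $\alpha_*=0.11$. There our bound is $0.15$ for $\xi=1$ and $0.10$ for $\xi=0$, so only the standard history is excluded.

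A real collapse is gradual. We can estimate the effect from the simulations of ref.~\cite{Notari}, setting $a=1$ when $\sigma H=\Vb$. The false vacuum disappears over $1\lesssim a\lesssim2.5$, and the GW peak lies at $f\simeq2.2H$ at $a\simeq3.2$. The sudden template places annihilation at the time when this mode has $f=H$, which is $a\simeq1.5$, inside that interval. Moving the entire conversion back to $a=1$ would raise $g_{*s}$ in the first row from $36$ to $46$. At the same $\alpha_*$, the bound would still be $0.25$ for $\xi=1$ and $0.19$ for $\xi=0$.

\subsection{Extensions of the minimal model}

\noindent\textbf{Late entropy release.} A new particle that decays after $\Ta$ can dilute the $\nu_R$, but it dilutes the GWs by the same factor. The template of refs.~\cite{Ferreira,Ringe} has the peak amplitude $h^2\Omega_p=10^{-6}\,\tilde\epsilon_{\rm GW}\,\alpha_*^2\,(10.75/g_*)^{1/3}$ before dilution, with $\tilde\epsilon_{\rm GW}\simeq0.7$ and $g_{*s}\simeq g_*$. Dividing the first term of eq.~\eqref{eq:sudden} by the diluted amplitude gives a relation that is independent of the later history,
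\beq
\dN\gtrsim1.6\times10^7\,\frac{h^2\Omega_p}{\tilde\epsilon_{\rm GW}\,g_*\,\alpha_*^2}.
\eeq
For a typical fitted value $h^2\Omega_p=5\times10^{-9}$, with $\alpha_*<0.3$ and $g_*\leq106.75$, this is $\dN\gtrsim0.01$. Late dilution therefore remains possible, at the cost of a new field.

\medskip\noindent\textbf{Light Majorana neutrinos.} Masses $M\ll\Ta$ do not prevent transmission. Repeating Sec.~\ref{sec:DR} for the number density gives $n_R/n_L\geq10.75/(2Dg_{*s})$, which exceeds $0.076$ for the fourth row of Table~\ref{tab}. If these neutrinos are cosmologically stable, they contribute $\Omega h^2\geq0.076\sum M/(93\,{\rm eV})$. This exceeds the dark matter density for $\sum M\gtrsim0.15$\,keV, whatever dilution took place before $\Ta$.

\medskip\noindent\textbf{Heavy Majorana neutrinos.} Case II has no light sterile state, but the reflected neutrinos exert friction. Let $\rho_\nu=7\pi^2T^4/40$ and take the incident neutrinos to be thermal, as usual~\cite{VS,Blasi}. A wall with speed $v$ and Lorentz factor $\gamma$ then feels the pressure on a moving mirror (Appendix~\ref{app}),
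\beq\label{eq:P}
P=2\rho_\nu\gamma^2v\left(1+\frac{v^2}{3}\right).
\eeq
Its ratio to the Hubble drag is
\beq
\frac{P}{3H\sigma\gamma v}\geq\frac{2\rho_\nu}{3H\sigma}=\frac{7\mathcal A}{2g_*\alpha}.
\eeq
For $\alpha_*=0.1$ and $g_*=35$ this is $0.8$ at annihilation, and it grows as $T^2/\sqrt{g_*}$ at earlier times. Moreover, the bias alone cannot drive a wall faster than $\Vb/(2\rho_\nu)=2g_*\alpha_*/21\simeq1/3$. Such a network has no period of frictionless scaling, so the usual GW templates are not justified for it. The same conclusion holds for the triplet model.

\medskip\noindent\textbf{Singlet fermions.} Case III with $\mu\ll m$ has neither light sterile states nor appreciable neutrino reflection. It is the only one of the three sectors in which neutrinos leave the fit of eq.~\eqref{eq:bestfit} unaffected.

\section{Discussion}\label{sec:discussion}

The two vacua of a left-right model differ in which neutrino feels the weak force. Walls that survive until the QCD epoch, as the PTA signal requires, therefore act on the neutrino bath even when all new bosons are very heavy. With Dirac neutrinos, they leave behind the dark radiation bounded in eq.~\eqref{eq:main}. This excludes the parameters that the PTA data favor in the minimal DLRSM, and the best fit remains excluded after any dilution that precedes the collapse. The derivation does not use the form of the scalar potential, so it also applies to other left-right models with Dirac neutrinos and the same light particles.

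The bound rests on the three assumptions of Sec.~\ref{sec:DR}. In particular, we have neglected the plasma inhomogeneities caused by the network, whose size is set by $\alpha_*$ and by the neutrino share of the energy. Such corrections could matter for the limits in eq.~\eqref{eq:Tlimit} near $\alpha_*=0.3$, where the margin is only about $10\%$. At the best fit the margin is a factor of $2.5$ to $3$. Our numbers use published credible intervals and the sudden approximation on which they are based, and we have not refitted the data. Eq.~\eqref{eq:main} can be included in a fit with the newer spectra~\cite{Notari,Barbini}, since simulations can track $\phi(t)$ and the energy lost by the network.

We do not exclude models with heavy Majorana neutrinos. Their GW spectrum has to be recomputed with the friction of eq.~\eqref{eq:P}. We have also not treated unstable sterile neutrinos with masses near or below $\Ta$.

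\appendix
\section{Reflection and transmission}\label{app}

To derive eq.~\eqref{eq:Rbound}, let $N=A^\dagger A+B^\dagger B$. Eq.~\eqref{eq:weyl} gives $N'=4\,{\rm Im}(A^\dagger M^\dagger B)$. Since $|A|^2=(N+j)/2$ and $|B|^2=(N-j)/2$,
\beq
|N'|\leq2\|M\|\sqrt{N^2-j^2},
\eeq
where the operator norm $\|M\|$ equals $\|m_D\|$ in Case I. Hence ${\rm arccosh}(N/j)$ changes by at most $2\lambda$ across the wall. On the far side $N/j=1$, and on the incident side $N/j=(1+\mathcal R)/(1-\mathcal R)$. Therefore $(1+\mathcal R)/(1-\mathcal R)\leq\cosh2\lambda$, which is eq.~\eqref{eq:Rbound}.

For eq.~\eqref{eq:Tmu}, we take $m$ and $\mu$ real and much smaller than the inverse wall thickness, so that $M(z)$ is a step. We order the fields as $(\nu_L,\nu_R^c,S)$. The block
\beq
\begin{pmatrix}0&m\\ m&\mu\end{pmatrix}
\eeq
acts on components $(2,3)$ for $z<0$ and on $(1,3)$ for $z>0$. Its eigenvalues $M_+>0>M_-$ satisfy $M_++M_-=\mu$ and $M_+M_-=-m^2$, and its eigenvectors are $(m/M_\pm,1)$. For $E\ll|M_\pm|$ we may set $E=0$. The combinations $U=A+iB$ and $W=A-iB$ then obey $U'=-MU$ and $W'=MW$.

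A bounded $U$ must lie along the $M_+$ eigenvector of the block for $z>0$, and along the $M_-$ eigenvector for $z<0$. Continuity at $z=0$ gives $U_1=mU_3/M_+$ and $U_2=mU_3/M_-$. The same relations hold for $W$ with $M_+\leftrightarrow M_-$. The massless components are constant, and a purely transmitted wave of amplitude $t$ has $U_2=W_2=t$. The incident amplitude is
\beq
A_1=\frac{U_1+W_1}{2}=\frac t2\left(\frac{M_-}{M_+}+\frac{M_+}{M_-}\right)=-t\left(1+\frac{\mu^2}{2m^2}\right),
\eeq
and $\mathcal T=|t/A_1|^2$ is eq.~\eqref{eq:Tmu}.

For eq.~\eqref{eq:P}, we work in the wall frame. A neutrino of momentum $p$ that strikes the front ($+$) or back ($-$) face with direction cosine $c$ has energy $\gamma p(1\mp vc)$ in the plasma frame. It transfers momentum $2pc$, and its flux is proportional to $c$. Integrating the thermal distribution over $p$ gives
\beq
P_\pm=\frac{\rho_\nu}{\gamma^4}\int_0^1\frac{c^2\,dc}{(1\mp vc)^4}=\frac{\rho_\nu}{3}\,\gamma^2(1\pm v)^3 ,
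\eeq
and the net pressure is $P=P_+-P_-$.

\end{document}
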